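\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}

\title{Isoparametric submanifolds with a reflective focal submanifold:\\
an elementary proof of Koike's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike proved that a full, irreducible, real analytic isoparametric submanifold with flat
sections and codimension at least two in a symmetric space of non-compact type is a principal
orbit of a Hermann type action, provided it has a reflective focal submanifold. His proof uses
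complexification and an infinite dimensional homogeneity theorem. We give a short proof that uses
only Jacobi fields and linear algebra. It needs neither analyticity, fullness, irreducibility nor
the bound on the codimension, and it also applies in compact type.
\end{abstract}

\section{Introduction}

Let $X$ be a Riemannian symmetric space of non-compact or compact type, and let $G$ be the
identity component of its isometry group. We use the definitions of \cite{K20}, which follow
Heintze, Liu and Olmos \cite{HLO}. A connected, properly embedded smooth submanifold
$M\subset X$ is \emph{isoparametric with flat sections} if
\begin{enumerate}
\item[(I1)] its normal bundle $\nu M$ has trivial holonomy;
\item[(I2)] $\exp(\nu_xM)$ is totally geodesic and flat for every $x\in M$;
\item[(I3)] locally, the sufficiently close parallel submanifolds of $M$ have constant mean
curvature in the radial direction.
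\end{enumerate}
A parallel normal field $\xi$ defines the end-point map $f(x)=\exp_x\xi_x$. If $f$ is not an
immersion, then $f(M)$ is called a \emph{focal submanifold}; in this case $\xi\ne0$.

A submanifold $F\subset X$ is \emph{reflective} if it is a connected component of the fixed point
set of an involutive isometry $\tau$. Then $\sigma(g)=\tau g\tau$ is an involution of $G$. We
write $H$ for the identity component of its fixed point group. By definition, the action of $H$
on $X$ is a \emph{Hermann type action} (a Hermann action, if $X$ is compact).

\begin{theorem}
Let $M\subset X$ be isoparametric with flat sections. If $M$ has a reflective focal submanifold
$F$, then $M$ is a principal orbit of the group $H$ just defined.
\end{theorem}

\paragraph{Previous results.}
The main theorem of Koike \cite[Theorem C]{K20} says that $M$ is a principal orbit of a Hermann
type action if, in addition, $X$ is of non-compact type and $M$ is real analytic, full,
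irreducible and of codimension at least two. His is the only proof we know of. It first shows
that $M$ is curvature-adapted, using Br\"uck's partial tubes \cite{Br}. It then complexifies $M$,
lifts the complexification to an infinite dimensional anti-K\"ahler space, and applies the
homogeneity theorem of \cite{K14}, an analogue of theorems of Heintze--Liu \cite{HL} and
Gorodski--Heintze \cite{GH}. Homogeneity is brought back down to $X$ by adapting an argument of
Christ \cite{Ch}, and the action is identified by means of \cite{K07}.

For irreducible, simply connected $X$ of compact type and codimension at least two, isoparametric
submanifolds with flat sections are known to be Hermann orbits with no assumption on the focal
set \cite{Ch,GH,Kol}. That proof is also infinite dimensional. In codimension one, Berndt and
Tamaru \cite{BT} classified the homogeneous examples with a totally geodesic singular orbit in
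irreducible spaces of non-compact type.

\paragraph{What is new.}
The proof below uses none of these results, and it removes Koike's four additional hypotheses on
$M$. Instead of proving homogeneity first and identifying the group afterwards, we compare $M$
directly with the orbits of $H$. Along a normal geodesic from $F$ to $M$, the tangent spaces of
both are given by Jacobi fields. We show that the two families of Jacobi fields have the same
initial values at $F$. The main point is Lemma~\ref{inv}, which is proved by differentiating one
polynomial identity.

The individual tools are classical. The description of tubes by Jacobi fields is standard
\cite{BCO}, and Koike studied Hermann type orbits as partial tubes in \cite{K05}. The argument
for \eqref{perp} is that of \cite[Proposition 2.2]{HLO}. Reading eigenvalues from the poles of the
mean curvature is a familiar way to prove Cartan's theorem on isoparametric hypersurfaces in
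space forms. Here the poles correspond to Koike's complex focal radii.

\section{Standard facts}\label{facts}

The Lie algebra $\fg$ of $G$ is semisimple. For $Z\in\fg$, let $Z^*$ be the Killing field with
flow $\exp(sZ)$. It restricts to a Jacobi field along every geodesic. A point $p\in X$ determines
a Cartan decomposition $\fg=\fk\oplus\fp$, with $\fp=T_pX$ and $\fk=[\fp,\fp]$. The curvature
tensor $R$ is parallel, and for $a,b,c\in\fp$ and $Z=Z_\fk+Z_\fp$ we have
\begin{equation}\label{basic}
R(a,b)c=-[[a,b],c],\qquad Z^*(p)=Z_\fp,\qquad \nabla_aZ^*=[Z_\fk,a].
\end{equation}
For $a\in\fp$, the map $\ad a$ interchanges $\fk$ and $\fp$ and is diagonalizable over
$\mathbb C$. See \cite[Chapters IV and V]{He} and \cite{BCO}. We note three consequences.

First, $R(b,a)a=-(\ad a)^2b$ vanishes if and only if $[a,b]=0$. Hence the tangent spaces of a
flat totally geodesic submanifold are abelian, and parallel transport takes abelian subspaces to
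abelian subspaces.

Second, at any point of $X$,
\begin{equation}\label{kill}
[a,b]=0\quad\Longrightarrow\quad\langle\nabla_aZ^*,b\rangle=0\ \text{ for all }Z\in\fg .
\end{equation}
Indeed, $Z_\fk$ is a sum of brackets $[c,d]$ with $c,d\in\fp$, and
$\langle R(c,d)a,b\rangle=\langle R(a,b)c,d\rangle=0$.

Third, let $p\in F$ and put $\ft=T_pF$, $\fn=\nu_pF$. Since $\tau$ fixes $p$, the involution
$\sigma$ preserves $\fk$ and $\fp$. It is $+1$ on $\ft$ and $-1$ on $\fn$. So its fixed point
algebra $\fh$, the Lie algebra of $H$, satisfies
\begin{equation}\label{refl}
\fh=(\fh\cap\fk)\oplus\ft,\qquad[\fh\cap\fk,\fn]\subset\fn,\qquad[\fn,\fn]\subset\fh\cap\fk .
\end{equation}
For $v\in\fn$, the map $(\ad v)^2$ commutes with $\sigma$ and therefore preserves $\fh$, $\ft$
and $\fn$.

\section{Proof of the Theorem}

Let $\xi\neq0$ be a parallel normal field whose end-point map $f$ has image $F$. For $x\in M$ put
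\[
\gamma_x(t)=\exp_x\big((1-t)\xi_x\big),\qquad p=\gamma_x(0)=f(x),\qquad v=v(x)=\dot\gamma_x(0).
\]
We use the notation $\fk,\fp,\ft,\fn$ at the point $p$, and we identify all tangent spaces along
$\gamma_x$ with $\fp$ by parallel transport. By (I2), $\nu_xM$ becomes an abelian subspace
$\fb\subset\fp$ containing $v$. The Jacobi equation along $\gamma_x$ reads $J''=SJ$, where
\[
S=S_x=-R(\cdot,v)v=(\ad v)^2|_\fp .
\]
The operator $S$ is symmetric and vanishes on $\fb$.

Moving $x$ in a direction $Y\in T_xM$ varies $\gamma_x$ and gives a Jacobi field $J_Y$ with
\[
J_Y(0)=df(Y),\qquad J_Y'(0)=\nabla_Yv,\qquad J_Y(1)=Y,\qquad J_Y'(1)=-\nabla_Y\xi .
\]
The last two vectors are tangent to $M$, because $\xi$ is parallel. So they are orthogonal to
$\fb$. Since $\langle J_Y,b\rangle''=\langle J_Y,Sb\rangle=0$ for $b\in\fb$, it follows that
\begin{equation}\label{perp}
J_Y(t)\perp\fb\quad\text{and}\quad J_Y'(t)\perp\fb\qquad\text{for all }t .
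\end{equation}
Put $\fm=\fn\cap\fb^\perp$.

\begin{lemma}\label{tube}
For every $x\in M$ we have $\fb\subset\fn$, and $Y\mapsto(J_Y(0),J_Y'(0))$ is an isomorphism of
$T_xM$ onto $\ft\times\fm$. In particular, $f\colon M\to F$ is a submersion.
\end{lemma}

\begin{proof}
Let $U$ be the set of regular points of $f\colon M\to F$. It is open, and it is non-empty by
Sard's theorem. Let $C$ be the closed set of points $x$ at which $\fb\subset\fn$ and
$\nabla_Yv\in\fn$ for all $Y\in T_xM$.

On $U$ the vectors $J_Y(0)$ fill $\ft$, so $\fb\subset\fn$ by \eqref{perp}. Thus $v$ is normal to
$F$ throughout $U$. Since $F$ is totally geodesic, so is $\nabla_Yv$. Hence $U\subset C$.

At a point of $C$, the map in the lemma takes values in $\ft\times\fm$ by \eqref{perp}. It is
injective because $J_Y(1)=Y$. It is then bijective because
$\dim\ft+\dim\fm=\dim X-\dim\fb=\dim M$. In particular $C\subset U$. As $M$ is connected,
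$U=C=M$.
\end{proof}

Thus $\fp=\ft\oplus\fm\oplus\fb$. As $v\in\fn$, the operator $S$ preserves each summand.

\begin{lemma}\label{spec}
The eigenvalues of $S_x$ do not depend on $x$.
\end{lemma}

\begin{proof}
Choose eigenbases $a_j$ of $\ft$ and $u_k$ of $\fm$, with eigenvalues $\mu_j^2$ and
$\lambda_k^2$. (In compact type, $\mu_j$ and $\lambda_k$ are imaginary.) By Lemma~\ref{tube}, the
space of fields $J_Y$ has the basis
\[
\cosh(\mu_jt)\,a_j,\qquad\frac{\sinh(\lambda_kt)}{\lambda_k}\,u_k ,
\]
where the quotient means $t$ if $\lambda_k=0$.

For $t<1$ close to $1$, the points $\gamma_x(t)$ locally form a parallel submanifold of $M$. The
field $-\dot\gamma_x(t)$ is its radial normal field, scaled to the constant length $|\xi|$. The
corresponding shape operator sends $J_Y(t)$ to $J_Y'(t)$. Its trace is therefore
$\delta_x'(t)/\delta_x(t)$, where $\delta_x$ is the entire function
\[
\delta_x(t)=\prod_j\cosh(\mu_jt)\,\prod_k\frac{\sinh(\lambda_kt)}{\lambda_k}.
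\]
By (I3) and the identity theorem, the meromorphic function $\delta_x'/\delta_x$ is locally
independent of $x$, hence independent of $x$. Its poles are the zeros of $\delta_x$. So these
zeros form a countable set that does not depend on $x$.

This set contains $\pi i/(2\mu_j)$ if $\mu_j\ne0$, and $\pi i/\lambda_k$ if $\lambda_k\neq0$.
Hence the eigenvalues of all the $S_x$ lie in one countable set. Listed in increasing order, they
are continuous functions on the connected manifold $M$. So they are constant.
\end{proof}

\begin{lemma}\label{inv}
$S$ is invertible on $\fm$.
\end{lemma}

\begin{proof}
Let $w\in\fm$ satisfy $Sw=0$, that is, $[v,w]=0$. By Lemma~\ref{tube} there is $Y\in T_xM$ with
$df(Y)=0$ and $\nabla_Yv=w$. Since $f$ is a submersion, $Y$ is the initial velocity of a curve
$x(s)$ in the fibre $f^{-1}(p)$. Then $v_s=v(x(s))$ is a curve in the fixed vector space $\fp$,
starting at $v$ with velocity $w$.

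If $c\ne0$ is an eigenvalue of $\ad v_s$, then $c^2$ is an eigenvalue of $S_{x(s)}$: take the
$\fp$-component of an eigenvector, which is non-zero because $\ad v_s$ interchanges $\fk$ and
$\fp$. By Lemma~\ref{spec}, the eigenvalues of all the $\ad v_s$ therefore lie in one finite set.
Let $q$ be the monic polynomial with this set of roots, all simple. Since $\ad v_s$ is
diagonalizable,
\[
q(\ad v_s)=0\qquad\text{for all }s .
\]
Differentiate at $s=0$. As $\ad w$ commutes with $\ad v$, the result is
\[
q'(\ad v)\circ\ad w=0 .
\]
The roots of $q$ are simple, so $q'(\ad v)$ is invertible. Thus $\ad w=0$, and $w=0$ because
$\fg$ is semisimple.
\end{proof}

\paragraph{$M$ is an orbit of $H$.}
For $Z\in\fh$, the Jacobi field $Z^*\circ\gamma_x$ has initial value and derivative
$(Z_\fp,[Z_\fk,v])$, by \eqref{basic}. This pair lies in $\ft\times\fn$ by \eqref{refl}, and its
second entry is orthogonal to $\fb$ by \eqref{kill}. So it lies in $\ft\times\fm$.

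Every pair in $\ft\times\fm$ arises in this way. Indeed, for $a\in\ft$ and $u\in\fm$, the element
$Z=a+[u,v]$ lies in $\fh$ by \eqref{refl} and gives the pair $(a,Su)$, and $S\fm=\fm$ by
Lemma~\ref{inv}.

By Lemma~\ref{tube}, the fields $Z^*\circ\gamma_x$ with $Z\in\fh$ are thus exactly the fields
$J_Y$. Evaluating at $t=1$ gives
\begin{equation}\label{tangent}
T_xM=\{Z^*(x):Z\in\fh\}\qquad\text{for every }x\in M .
\end{equation}
These Killing fields are tangent to the closed submanifold $M$, so the connected group $H$
preserves $M$. By \eqref{tangent}, every $H$-orbit in $M$ is open in $M$. As $M$ is connected, it
is a single orbit.

\paragraph{The orbit is principal.}
Let $Z\in\fh$, $g_s=\exp(sZ)$ and $\eta\in\nu_xM$. Then $\eta_s=dg_s(\eta)$ is a normal field
along the curve $g_sx$, with covariant derivative $\nabla_{\eta_s}Z^*$. The normal spaces of $M$
are abelian, so this derivative is tangent to $M$ by \eqref{kill}. Thus $\eta_s$ is parallel in
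$\nu M$. Hence $H$ preserves every parallel normal field of $M$. By (I1), the isotropy group
$H_x$ therefore fixes $\nu_xM$, and with it $\exp(\nu_xM)$, pointwise.

Every $H$-orbit meets $\exp(\nu_xM)$: join one of its points to $M$ by a shortest geodesic, and
move the foot point to $x$ by an element of $H$. So $H_x$ is conjugate to a subgroup of every
isotropy group. This says that $M=Hx$ is a principal orbit. \qed

\section{Complements}

Curvature-adaptedness \cite[Theorem A]{K20}, the first step of Koike's proof, was not needed
above. It follows in a few lines.

\begin{corollary}
For $M$ as in the Theorem and $\eta\in\nu_xM$, the operator $R(\cdot,\eta)\eta$ preserves $T_xM$
and commutes with the shape operator $A_\eta$.
\end{corollary}

\begin{proof}
Let $\fg=\fk'\oplus\fp'$ be the Cartan decomposition at $x$. Parallel transport along $\gamma_x$
is $\Ad(\exp v)\colon\fp\to\fp'$, and it fixes $\fb$ pointwise. So $\eta$, as an element of
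$\fg$, lies in $\fb\subset\fn$. Hence $L=(\ad\eta)^2$ preserves $\fh$, as well as $\fk'$ and
$\fp'$. By \eqref{tangent}, $T_xM=\{Z_{\fp'}:Z\in\fh\}$, so $L$ preserves $T_xM$. The Weingarten
formula for the field $\eta_s$ above gives
$A_\eta Z_{\fp'}=-\nabla_\eta Z^*=[\eta,Z_{\fk'}]$ for $Z\in\fh$. Therefore
\[
A_\eta LZ_{\fp'}=[\eta,LZ_{\fk'}]=LA_\eta Z_{\fp'} .
\]
Finally, $L|_{\fp'}=-R(\cdot,\eta)\eta$.
\end{proof}

The Theorem does not extend to Euclidean space. An inhomogeneous isoparametric hypersurface of
the unit sphere \cite{FKM} is isoparametric of codimension two in $\mathbb R^n$, and the origin
is a reflective focal submanifold of it. There $S=0$, and it is Lemma~\ref{inv} that fails.

\end{document}
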